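\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Endomorphisms Determine a Stein Space with a Line]{A Direct Proof that Endomorphisms Determine a Stein Space with a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Andrist's theorem that a Stein space containing a properly embedded complex line is determined, up to complex conjugation, by its semigroup of holomorphic self-maps. The line is recognized by means of one infinite product and one convolution. No Lie theory and no embedding theorem is used, and the dimension need not be finite.
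\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Bers \cite{Bers}, a planar domain can be recovered, up to complex conjugation, from its ring of holomorphic functions. One may ask the same of the semigroup of holomorphic self-maps. An isomorphism between two such semigroups is always conjugation by a bijection $\varphi$ of the underlying sets. The task is to show that $\varphi$, which is not even assumed to be continuous, is biholomorphic or antibiholomorphic.

This was done by Hinkkanen \cite{Hinkkanen} for $\varphi : \CC \to \CC$, by Eremenko \cite{Eremenko} for Riemann surfaces carrying non-constant bounded holomorphic functions, by Merenkov \cite{Merenkov} for bounded domains in $\CC^n$, and by Buzzard and Merenkov \cite{BM} for $\CC^n$. Andrist \cite[Theorem 3.3]{Andrist} obtained the following statement for $X$ of finite dimension.

\begin{theorem*}[\ref{thm_main}]
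Let $X$ be a Stein space with a proper holomorphic embedding $i : \CC \hookrightarrow X$, and let $Y$ be any complex space. Let $\varphi : X \to Y$ be a bijection for which $f \mapsto \varphi \circ f \circ \varphi^{-1}$ is an isomorphism of the endomorphism semigroups. Then $\varphi$ is biholomorphic or antibiholomorphic.
\end{theorem*}

We keep Andrist's idea of viewing functions as endomorphisms with values in the line. The central problem is then to identify $B = \varphi(i(\CC))$ and the map $\varphi \circ i : \CC \to B$. In \cite{Andrist}, the set $B$ is shown to be analytic by the theorem of Forster and Ramspott, connected by Picard's theorem, and a complex Lie group by the theorems of Montgomery and Hartogs. The structure theory of abelian complex Lie groups leads to $B \cong \CC$, and a study of field automorphisms of $\CC$ identifies the map. Andrist and Zwonek \cite{AZ} have recently taken the same route for $\CC^*$. An algebraic version is due to Andrist and Kraft \cite{AK}.

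All of these steps can be omitted. The set $B$ is analytic because it is a fixed point set. An infinite product and Baire's theorem show that it has the topology of $\CC$. Smoothing and differentiating any non-constant local holomorphic function on $B$ then shows that $z$ or $\overline{z}$ is holomorphic on $B$. This is proposition \ref{prop_line}, which also reproves Hinkkanen's theorem.

It follows at once that $X$ and $Y$ have the same holomorphic functions, and it remains to conclude that they are the same space (lemma \ref{lem_functions}). If $X$ is a manifold, a normal space, or just locally irreducible, this is short, and the whole proof is contained in section \ref{sec_line}. For the remaining singular spaces one of its steps needs the additional argument of section \ref{sec_branches}. That section has no counterpart in \cite{Andrist}. There $X$ is embedded in some $\CC^n$, and the resulting holomorphic injection of $Y$ is taken to be an embedding as well. Neither is automatic for singular spaces, see examples \ref{ex_singular}.

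Complex spaces are Hausdorff and have countable topology. They are also reduced, as is implicit in \cite{Andrist}, where holomorphic maps are treated as maps of sets. For Cartan's Theorems A and B we refer to \cite{GRStein}. We also use the finite mapping theorem \cite{GRCoherent}: under a finite holomorphic map, images of analytic sets are analytic and direct images of coherent sheaves are coherent. References to \cite{Andrist} and \cite{AK} are to the arXiv versions.

\section{Semigroups and Conjugating Maps}

We write $\End(X)$ for the semigroup of holomorphic self-maps of a complex space $X$, and we use the terminology of \cite{Andrist}.

\begin{definition}
A bijection $\varphi : X \to Y$ of complex spaces is \textit{conjugating} if $\varphi \circ \End(X) \circ \varphi^{-1} \subseteq \End(Y)$, and \textit{iso-conjugating} if equality holds.
\end{definition}

Every isomorphism $\Phi : \End(X) \to \End(Y)$ comes from an iso-conjugating map, an observation which goes back to Schreier \cite{Schreier}. Indeed, the constant maps $c_x$ are exactly the elements $c$ with $c \circ f = c$ for all $f$. So $\Phi(c_x) = c_{\varphi(x)}$ defines a bijection $\varphi$, and applying $\Phi$ to $f \circ c_x = c_{f(x)}$ gives $\Phi(f) \circ \varphi = \varphi \circ f$.

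\section{Conjugation for the line and for Stein spaces containing it}
\label{sec_line}

\begin{proposition}
\label{prop_line}
A conjugating map from $\CC$ to a complex space $B$ is biholomorphic or antibiholomorphic.
\end{proposition}
\begin{proof}
Use the map to identify $B$ with $\CC$ as a set. Every entire function is then an endomorphism of $B$, and the maps $z \mapsto az + b$, $a \neq 0$, are automorphisms of $B$. They act transitively, so $B$ is a manifold.
\begin{enumerate}
\item \textit{$B$ and $\CC$ have the same topology.} Some $B$-neighbourhood of $0$ is bounded. Otherwise there are points $a_n \to 0$ in $B$ with $|a_n| > n^2$, and the entire function $\prod_n (1 - z/a_n)$, which is $0$ at each $a_n$ and $1$ at $0$, is not a continuous self-map of $B$.

Let $K$ be a bounded, $B$-compact $B$-neighbourhood of $0$. The sets $b + \varepsilon K$, $\varepsilon > 0$, are $B$-neighbourhoods of $b$, so $\id : B \to \CC$ is continuous. Hence $K$ is compact in $\CC$, and the two topologies agree on $K$. Countably many translates of $K$ cover $B$, so by Baire's theorem $K$ contains a disc. Thus $\id : \CC \to B$ is continuous on a disc, and by translation everywhere.

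\item \textit{One of $z$, $\overline{z}$ is holomorphic on $B$.} Take a non-constant $B$-holomorphic function on a small disc. Its convolution $u$ with a sufficiently concentrated mollifier is smooth and non-constant on a slightly smaller disc. It is still $B$-holomorphic, being a locally uniform limit of linear combinations of translates. Choose a point $b$ at which the real differential $\ell(z) = \alpha z + \beta \overline{z}$ of $u$ is not zero. Since
\[
\ell(z) = \lim_{t \searrow 0} \frac{u(b + tz) - u(b)}{t}
\]
locally uniformly on $\CC$, the function $\ell$ is holomorphic on $B$. So are
\[
\ell(z) - \sqrt{-1}\, \ell(\sqrt{-1}\, z) = 2 \alpha z, \qquad
\ell(z) + \sqrt{-1}\, \ell(\sqrt{-1}\, z) = 2 \beta \overline{z}.
\]
\end{enumerate}
Therefore $z$ or $\overline{z}$ is a holomorphic homeomorphism of the manifold $B$ onto $\CC$, and hence biholomorphic.
\end{proof}

Shrinking and translating a bounded set in order to compare two topologies is a device used by Buzzard and Merenkov \cite[Section 2]{BM}, whose bounded set is an intersection of Fatou--Bieberbach domains. The deduction of smoothness from transitivity is taken from \cite{Andrist}.

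The next lemma is well known if $Y$ is assumed to be Stein as well, see Forster \cite{Forster} and Benoist \cite{Benoist}. Its algebraic analogue is \cite[Lemma 5]{AK}, which rests on Zariski's Main Theorem.

\begin{lemma}
\label{lem_functions}
Let $X$ be a Stein space and $Y$ a complex space with the same underlying set. If $\OO(X) = \OO(Y)$, then $X = Y$ as complex spaces.
\end{lemma}
\begin{proof} \hfill
\begin{enumerate}
\item \textit{The map $\id : Y \to X$ is holomorphic.} If $y_n \to y$ in $Y$, then $f(y_n) \to f(y)$ for all $f \in \OO(X)$. On each infinite closed discrete subset of $X$ some $f \in \OO(X)$ is unbounded, so the sequence stays in a compact subset of $X$. As $\OO(X)$ separates points, its only cluster point there is $y$. So the map is continuous. It is holomorphic because each point of $X$ has a neighbourhood which is embedded by finitely many global functions.

\item \textit{Patches.} Call a relatively compact open subset $V$ of $Y$ a \textit{patch}. Closures and boundaries of patches are taken in $Y$; they are compact in both spaces. The inclusion $V \to X \setminus \partial V$ is proper and injective, so $V$ is an analytic subset of $X \setminus \partial V$. Two patches $V, V'$ coincide in an $X$-neighbourhood of any common point, namely outside the compact set $\overline{V \cup V'} \setminus (V \cap V')$. Countably many patches cover $X$.

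\item \textit{Every patch is open in $X$.} For arbitrary $X$ this is lemma \ref{lem_open} below. For locally irreducible $X$ we argue as follows. Let $U$ be the union of the $X$-interiors of all patches. It is dense in $X$ by Baire's theorem. For each patch $V$, the set $U \cap V$ is the $X$-interior of $V$, which is open and closed in $X \setminus \partial V$ by the identity theorem. So the characteristic function $1_U$ is locally constant on $Y$. It therefore lies in $\OO(Y) = \OO(X)$, and density gives $U = X$.

\item \textit{The structure sheaves agree.} The map $\id : Y \to X$ is now a holomorphic homeomorphism, hence finite, so $\OO_Y \supseteq \OO_X$ is a coherent $\OO_X$-module. By Theorem A it is generated by $\OO(Y) = \OO(X)$. Thus $\OO_Y = \OO_X$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}
\label{thm_main}
Let $X$ be a Stein space with a proper holomorphic embedding $i : \CC \hookrightarrow X$. Then every iso-conjugating map $\varphi$ from $X$ to a complex space $Y$ is biholomorphic or antibiholomorphic.
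\end{theorem}
\begin{proof}
By Theorem B there is $r \in \OO(X)$ with $r \circ i = \id_\CC$. Put $j := \varphi \circ i$ and $B := j(\CC)$. For every entire function $h$ we have
\[
F_h := \varphi \circ (i \circ h \circ r) \circ \varphi^{-1} \in \End(Y), \qquad F_h(Y) \subseteq B, \qquad F_h \circ j = j \circ h.
\]
So $B$ is the fixed point set of $F_{\id}$, hence analytic in $Y$, and $j : \CC \to B$ is conjugating. The conjugate space of $Y$ has the same endomorphisms as $Y$. Passing to it if necessary, we may assume by proposition \ref{prop_line} that $j : \CC \to B$ is biholomorphic. For any function $f : X \to \CC$ we then have
\begin{align*}
f \in \OO(X) &\iff i \circ f \in \End(X) \\
&\iff j \circ f \circ \varphi^{-1} \in \End(Y) \iff f \circ \varphi^{-1} \in \OO(Y).
\end{align*}
Identify the sets $X$ and $Y$ by $\varphi$ and apply lemma \ref{lem_functions}.
\end{proof}

The invariance of retracts and fixed point sets under conjugation also appears in \cite[Section 3]{AZ}.

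\begin{examples}[for the role of singularities]
\label{ex_singular} \hfill
\begin{enumerate}
\item At each positive integer $n \in \CC$ attach $n$ further lines to $\CC$, so that they meet it like the coordinate axes of $\CC^{n+1}$. Theorem \ref{thm_main} applies to this Stein curve, although it embeds in no $\CC^N$.
\item A holomorphic bijection onto a Stein space need not be biholomorphic. The normalization of a nodal curve, with one of the two points over the node removed, is bijective but not open. The normalization of a cuspidal curve is a homeomorphism whose inverse is not holomorphic. Steps (3) and (4) of lemma \ref{lem_functions} exclude these two phenomena.
\end{enumerate}
\end{examples}

\section{Openness for Stein spaces with several branches}
\label{sec_branches}

Here we carry out step (3) of lemma \ref{lem_functions} for arbitrary $X$. A patch might now contain some of the branches of $X$ at a point and miss the others. We show that $Y$ would then carry a holomorphic function which is not holomorphic on $X$.

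Let $\nu : \tX \to X$ be the normalization. It is finite and surjective, $\tX$ is locally irreducible, and $\tO := \nu_* \OO_{\tX}$ is a coherent sheaf containing $\OO := \OO_X$. We recall three standard facts.
\begin{enumerate}
\item[(a)] Let a closed subset of a connected complex manifold be covered by countably many nowhere dense locally analytic sets. Then it has topological codimension at least $2$, so its complement is dense and connected \cite[Chapters III, IV]{HW}.
\item[(b)] A finite holomorphic map from a space of pure dimension $d$ to a manifold of dimension $d$ is open \cite{GRCoherent}.
\item[(c)] Let $S \subseteq X$ be analytic with ideal sheaf $\mathcal{I}$. The sections of $\tO$ which belong to $\OO$ outside $S$ form a coherent subalgebra $\mathcal{B}$, and for each $a \in X$ there is an $n$ with $\mathcal{I}_a^n \tO_a \cap \mathcal{B}_a \subseteq \OO_a$.
\end{enumerate}
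To see (c), note that by the Nullstellensatz $\mathcal{B}$ is the increasing union of the coherent sheaves $\{ g \in \tO : \mathcal{I}^m g \subseteq \OO \}$, and that such a union is locally stationary \cite{GRCoherent}. So $\mathcal{B}$ is coherent and $\mathcal{I}_a^m \mathcal{B}_a \subseteq \OO_a$ for some $m$. The Artin--Rees lemma gives $\mathcal{I}_a^n \tO_a \cap \mathcal{B}_a \subseteq \mathcal{I}_a^m \mathcal{B}_a$ for large $n$.

\begin{lemma}
\label{lem_open}
Under the hypotheses of lemma \ref{lem_functions}, every patch is open in $X$.
\end{lemma}
\begin{proof}
We use only steps (1) and (2) of the proof of that lemma. For a patch $V$, let $e_V$ be the characteristic function of the interior of $\nu^{-1}(V)$. By the identity theorem it is locally constant on $\nu^{-1}(X \setminus \partial V)$, so it is an idempotent section of $\tO$ over $X \setminus \partial V$. Its germ $e_x \in \tO_x$ at a point $x \in V$ does not depend on $V$. We have to show that $e_x = 1$ for all $x$. Let $P \subseteq \tX$ be the union of the interiors of all the sets $\nu^{-1}(V)$. Then
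\begin{equation}
\label{eq_P}
1_P = e_V \quad \text{on } \nu^{-1}(V). \tag{$*$}
\end{equation}
\begin{enumerate}
\item \textit{The open set $P$ is dense in $\tX$, and if it meets an irreducible analytic set $T \subseteq \tX$, then $P \cap T$ is dense in $T$.} Cover $X$ by countably many patches $V_j$. Let $T'$ be the union of the interiors of the sets $T_{\mathrm{reg}} \cap \nu^{-1}(V_j)$ in the connected manifold $T_{\mathrm{reg}}$. By (a), $T'$ is connected and dense in $T$. By \eqref{eq_P}, $1_P$ is locally constant, hence constant, on $T'$. This proves the second claim. If $T$ is a component of $\tX$, then $T' \subseteq P$, which proves the first.

\item \textit{If $g \in \OO(\tX)$ and $g e_x \in \OO_x$ for all $x$, then $g \in \OO(X)$ and $g(x) = (g e_x)(x)$.} The function $G(x) := (g e_x)(x)$ agrees on each patch $V$ with $g e_V$, which is holomorphic on an $X$-neighbourhood of $V$. So $G \in \OO(Y) = \OO(X)$. We have $G \circ \nu = g$ on $P$, and by density everywhere.

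\item Put $M := \{ x \in X : e_x \notin \OO_x \}$. If $M$ is empty, step (2) with $g = 1$ shows that $e_x = 1$ for all $x$, and we are done. Assume that $M \neq \emptyset$. Let $S$ be the smallest analytic subset of $X$ containing $M$, with $\mathcal{I}$ and $\mathcal{B}$ as in (c). Let $A$ be the union of those irreducible components of $\nu^{-1}(S)$ which miss $P$, and let $\mathcal{J} \subseteq \mathcal{B}$ be the coherent subsheaf of sections vanishing on $A$. Then
\[
e_x \in \mathcal{J}_x \quad \text{for all } x \in X,
\]
because $e_V$ vanishes outside $P$, and its germ at any $x' \in X \setminus \partial V$ is either $e_{x'}$ or $0$.

\item \textit{There are $a \in M$ and $k \geq 1$ with $(1 - e_a) \mathcal{J}_a^k \subseteq \OO_a$.} Let $\Sigma$ be the union of the singular locus of $S$ and of those images of irreducible components of $\nu^{-1}(S)$ which are nowhere dense in $S$. It is a proper analytic subset of $S$, so there is a point $a \in M \setminus \Sigma$. Let $V$ be a patch containing $a$. Since $e_a \neq 0$, some interior point $p$ of $\nu^{-1}(V)$ lies over $a$. A component of $\nu^{-1}(S)$ through $p$ has dimension $\dim_a S$, because $a \notin \Sigma$. By (b), there is an open neighbourhood $\Omega \subseteq X \setminus \partial V$ of $a$ with $S \cap \Omega \subseteq V$.

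By \eqref{eq_P}, the open subset $\{ e_V = 0 \}$ of $\nu^{-1}(S \cap \Omega)$ misses $P$, so by step (1) it lies in $A$. Hence all germs in $(1 - e_a) \mathcal{J}_a$ vanish on $\nu^{-1}(S)$. With $n$ as in (c), the Nullstellensatz gives, for large $k$,
\[
(1 - e_a) \mathcal{J}_a^k \subseteq \mathcal{I}_a^n \tO_a \cap \mathcal{B}_a \subseteq \OO_a .
\]

\item The sheaf $\mathcal{G} := \{ g \in \tO : g \mathcal{J}^k \subseteq \OO \}$ is coherent. Since $e_x = e_x^k \in \mathcal{J}_x^k$ for all $x$, step (2) shows that its global sections lie in $\OO(X)$. By Theorem A, $\mathcal{G} \subseteq \OO$. But $1 - e_a \in \mathcal{G}_a$ by step (4), which contradicts $a \in M$. \qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrist}
R.~B. Andrist, \emph{Stein spaces characterized by their endomorphisms}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2341--2355; arXiv:0809.3919.

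\bibitem{AK}
R.~B. Andrist and H.~Kraft, \emph{Varieties characterized by their endomorphisms}, Math. Res. Lett. \textbf{21} (2014), 225--233; arXiv:1309.0030.

\bibitem{AZ}
R.~B. Andrist and W.~Zwonek, \emph{Reinhardt domains determined by their endomorphisms}, preprint (2026), arXiv:2604.19364.

\bibitem{Benoist}
O.~Benoist, \emph{Stein spaces and Stein algebras}, Bull. Polish Acad. Sci. Math. \textbf{73} (2025), 183--190.

\bibitem{Bers}
L.~Bers, \emph{On rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{54} (1948), 311--315.

\bibitem{BM}
G.~T. Buzzard and S.~Merenkov, \emph{Maps conjugating holomorphic maps in $\CC^n$}, Indiana Univ. Math. J. \textbf{52} (2003), 1135--1146.

\bibitem{Eremenko}
A.~Eremenko, \emph{On the characterization of a Riemann surface by its semigroup of endomorphisms}, Trans. Amer. Math. Soc. \textbf{338} (1993), 123--131.

\bibitem{Forster}
O.~Forster, \emph{Zur Theorie der Steinschen Algebren und Moduln}, Math. Z. \textbf{97} (1967), 376--405.

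\bibitem{GRStein}
H.~Grauert and R.~Remmert, \emph{Theory of Stein Spaces}, Springer, 1979.

\bibitem{GRCoherent}
H.~Grauert and R.~Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem{Hinkkanen}
A.~Hinkkanen, \emph{Functions conjugating entire functions to entire functions and semigroups of analytic endomorphisms}, Complex Variables Theory Appl. \textbf{18} (1992), 149--154.

\bibitem{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1948.

\bibitem{Merenkov}
S.~Merenkov, \emph{Equivalence of domains with isomorphic semigroups of endomorphisms}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1743--1753.

\bibitem{Schreier}
J.~Schreier, \emph{\"Uber Abbildungen einer abstrakten Menge auf ihre Teilmengen}, Fund. Math. \textbf{28} (1937), 261--264.

\end{thebibliography}

\end{document}
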